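# Two theorems of Baer on the hypercentre: exact criteria for formations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baer described the hypercentre of a finite group both as the limit of the series of norms and as the intersection of the maximal nilpotent subgroups. We determine when these descriptions extend to formations. First, we characterize the formations $\mathfrak F$ whose iterated norm is always the $\mathfrak{NF}$-hypercentre. This solves a problem of Chen and Guo. For formations of soluble groups the answer is an explicit list of excluded groups. Second, we answer Shemetkov's 1995 question by characterizing the normally hereditary solubly saturated formations for which the intersection of the $\mathfrak F$-maximal subgroups is always the $\mathfrak F$-hypercentre. As an application, we answer a question of Vasil'ev in the negative.

## 1. Introduction

Groups are finite unless they are free. The letter $\mathfrak F$ denotes a non-empty formation, and $G^{\mathfrak F}$ is the $\mathfrak F$-residual of $G$. A formation is *(normally) hereditary* if it is closed under (normal) subgroups. We write $\mathfrak A$, $\mathfrak N$, $\mathfrak G_p$ for the classes of abelian groups, nilpotent groups and $p$-groups, and $\mathfrak{XF}=\{G:G^{\mathfrak F}\in\mathfrak X\}$.

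A chief factor $A$ of $G$ is *$\mathfrak F$-central* if $A\rtimes G/C_G(A)\in\mathfrak F$. The hypercentre $Z_{\mathfrak F}(G)$ is the largest normal subgroup below which all chief factors are $\mathfrak F$-central.

### 1.1. Norms

Baer's norm is the intersection of the normalizers of all subgroups. Iterating it gives the hypercentre [2]. The *$\mathfrak F$-norm* is
$$\mathcal N_{\mathfrak F}(G)=\bigcap_{H\le G}N_G(H^{\mathfrak F}).$$
It was studied for $\mathfrak A$ by Li and Shen [10], for $\mathfrak N$ by Shen, Shi and Qian [17], and in general by Su and Wang [19].

For a set of primes $\pi$, Chen and Guo [4] consider
$$\mathcal N(G)=\bigcap_{H\le G}N_G\big(H^{\mathfrak F}O_{\pi'}(G)\big)$$
and the last term $\mathcal N^\infty(G)$ of the series defined by $\mathcal N^0=1$ and $\mathcal N^{i+1}/\mathcal N^i=\mathcal N(G/\mathcal N^i)$. They compare it with $\mathcal Z(G)=Z_{\pi(\mathfrak{NF})}(G)$. This is the largest normal subgroup below which $G^{\mathfrak F}$ centralizes every chief factor that is not a $\pi'$-group. Their Problem (I) asks when the following holds:
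$$\mathcal N^\infty(G)=\mathcal Z(G)\quad\text{for every group }G.\tag{$E_\pi$}$$
When $\pi$ is the set of all primes, this reads $\mathcal N_{\mathfrak F}^\infty(G)=Z_{\mathfrak{NF}}(G)$, and we call it $(E)$.

The best previous result known to us is [4, Theorem B]. For hereditary $\mathfrak F$ it gives (II) $\Rightarrow(E_\pi)\Rightarrow$ (I), where:

- (I) every minimal non-$\mathfrak F$-group has $\pi$-soluble $\mathfrak F$-residual;
- (II) for each $p\in\pi$, every minimal non-$\mathfrak G_p\mathfrak F$-group has $\pi$-soluble $\mathfrak F$-residual.

Chen and Guo showed that (I) is not sufficient, and left open whether (II) is necessary. We find the exact condition.

**Definition.** A *$p$-obstruction* for a hereditary formation $\mathfrak F$ is a pair $(X,N)$, where $X\notin\mathfrak F$, $O_{p'}(X)=1$, and $N$ is a faithful irreducible $\mathbb F_pX$-module, such that every proper subgroup $K$ of $X$ satisfies:

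- **(O1)** $K^{\mathfrak F}$ is a $p$-group;
- **(O2)** $O_{p'}(K)$ centralizes $[N,K^{\mathfrak F}]$;
- **(O3)** if $K$ has cyclic Sylow $p$-subgroups, then $[N,K^{\mathfrak F}]\cong K^{\mathfrak F}$ as groups with $K$-action.

Note that $O_p(X)=1$, so $X$ is not $p$-soluble. The three conditions hold trivially when $K\in\mathfrak F$.

**Theorem A.** *A hereditary formation satisfies $(E_\pi)$ if and only if it has no $p$-obstruction with $p\in\pi$. If $|\pi|\ge2$, every formation satisfying $(E_\pi)$ is hereditary.*

This settles $(E)$ for all formations. For formations of soluble groups the answer can be made explicit. Let $D(m)$ be the dihedral group of order $2m$, and let $B_q$ be a Borel subgroup of $\mathrm{PSL}_2(q)$.

**Theorem B.** *A formation $\mathfrak F$ of soluble groups satisfies $(E)$ if and only if it is hereditary and there is no row below, with an admissible $q$, all of whose groups lie in $\mathfrak F$.*

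| | Parameter | Groups | Subgroups of |
|---|---|---|---|
| 1 | $q=2^r$, $r$ prime | $D(q-1)$, $D(q+1)$ | $\mathrm{PSL}_2(q)$ |
| 2 | $q=2^r$, $r$ an odd prime | $D(q-1)$, both Frobenius groups $C_{q\pm\sqrt{2q}+1}\rtimes C_4$ | $\mathrm{Sz}(q)$ |
| 3a | $q=3^r$, $r$ an odd prime | $D(\frac{q-1}2)$, $D(\frac{q+1}2)$, $A_4$ | $\mathrm{PSL}_2(q)$ |
| 3b | $q=3^r$, $r$ an odd prime | $D(\frac{q-1}2)$, $D(\frac{q+1}2)$, $B_q$ | $\mathrm{PSL}_2(q)$ |
| 4 | $q\ge13$ prime, $q\equiv\pm2 \pmod 5$ | $B_q$, $D(a)$, $D^*(b)$ | $\mathrm{PSL}_2(q)$ |
| 5 | | $S_3$, $C_7\rtimes C_3$ | $\mathrm{SL}_3(2)$ |
| 6 | | $\mathrm{GL}_2(3)$, $C_{13}\rtimes C_3$ | $\mathrm{SL}_3(3)$ |

*In row 4, $a$ is the odd and $b$ the even number among $(q\pm1)/2$. The group $D^*(b)$ is $C_b$ if $b$ is a power of $2$, and $D(b)$ otherwise.*

Every row involves a prime greater than $3$, so the formation of $\{2,3\}$-groups satisfies $(E)$. It violates (II), as $A_5$ shows for $p=5$. Hence **(II) is not necessary**.

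### 1.2. Intersections of $\mathfrak F$-maximal subgroups

Let $\mathrm{Int}_{\mathfrak F}(G)$ be the intersection of the $\mathfrak F$-maximal subgroups of $G$. Say that $\mathfrak F$ has the *Baer property* if $\mathrm{Int}_{\mathfrak F}(G)=Z_{\mathfrak F}(G)$ for all $G$. Baer [1] proved this for $\mathfrak N$.

In 1995 Shemetkov asked which normally hereditary solubly saturated formations have this property (see [14, Question 1]). Skiba [18] settled the hereditary saturated case; see also Beidleman and Heineken [3]. Murashka treated quasi-$\mathfrak F$-groups [13] and formations defined by generalized rank functions [14]. The general question is recorded as open in [15].

Call $P$ *monolithic primitive* if $\Phi(P)=1$ and $P$ has a unique minimal normal subgroup. Let $\mathfrak F_l$ be the largest saturated subformation of a solubly saturated formation $\mathfrak F$.

**Theorem C.** *A normally hereditary solubly saturated formation $\mathfrak F$ has the Baer property if and only if every monolithic primitive group $P$, with socle $S$, satisfies:*

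- **(B1)** *if $P\in\mathfrak F$, then all subgroups containing $S$ lie in $\mathfrak F$;*
- **(B2)** *if $P\notin\mathfrak F$ but all proper subgroups containing $S$ lie in $\mathfrak F$, then $P/S\in\mathfrak F_l$.*

**Corollary D.**

1. *A normally hereditary saturated formation with the Baer property is hereditary.*
2. *There is a hereditary solubly saturated formation $\mathfrak F$ with the Baer property such that $\mathfrak F_l$ does not have it.*

Part 1 reduces the case left open in [13, Remark 1] to Skiba's theorem. Part 2 answers Vasil'ev's question [13, Problem 2(2)].

### 1.3. Methods

The main step is to construct a counterexample to $(E_\pi)$ from an obstruction. This requires control of the residuals of all subgroups at once. We prescribe the values of an equivariant polynomial map, and then realize it as a power map in a finite group.

Powers modulo dimension subgroups of free groups were used to construct $p$-groups by Scoppola [16] and by Malestein and Putman [11]. Lemma 3 is an equivariant form of that idea. Frattini extensions were used for the two problems in [4, Remark 1.6] and [13]. Theorems A and C use no classification results.

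## 2. A counterexample yields an obstruction

Residuals commute with epimorphisms. If $\mathfrak F$ is hereditary, then $H^{\mathfrak F}\le G^{\mathfrak F}$ for $H\le G$.

We use the following facts from [4, Lemmas 2.3, 2.5, 3.3]. For any formation, $\theta\in\{\mathcal N,\mathcal N^\infty\}$, $H\le G$ and $A\trianglelefteq G$,
$$\theta(G)\cap H\le\theta(H),\qquad \theta(G)A/A\le\theta(G/A).\tag{1}$$
If $\mathfrak F$ is hereditary, then also $\mathcal Z(G)\le\mathcal N^\infty(G)$.

**Proof of the last assertion of Theorem A.** Assume $(E_\pi)$. Let $K\le G\in\mathfrak F$ and $p\in\pi$. The group $T=\mathbb F_pG\rtimes G$ satisfies $T=\mathcal Z(T)=\mathcal N^\infty(T)$. By (1), its subgroup $T_1=\mathbb F_pG\rtimes K$ satisfies $T_1=\mathcal N^\infty(T_1)=\mathcal Z(T_1)$. So $K^{\mathfrak F}$ centralizes all composition factors of a faithful $\mathbb F_pK$-module, and is therefore a $p$-group. Using two different primes gives $K^{\mathfrak F}=1$. ∎

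From now until the end of Section 5, $\mathfrak F$ is hereditary.

**Lemma 1.** *Suppose $K$ has cyclic Sylow $p$-subgroups and $O_p(K)\neq1$. Then $K$ is $p$-soluble. If $H\to K$ is an epimorphism whose kernel is a $p$-group, then some subgroup of $H$ with cyclic Sylow $p$-subgroups maps onto $K$.*

*Proof.* Let $C$ be the centralizer of the normal subgroup of order $p$ in $K$. It has $p'$-index. A $p'$-automorphism of a cyclic $p$-group that fixes the elements of order $p$ is trivial. So $C$ is $p$-nilpotent by Burnside's transfer theorem, and $K$ is $p$-soluble.

Replace $H$ by a minimal subgroup mapping onto $K$. The kernel $Q$ now lies in $\Phi(H)$, so the preimage of $C$ is $p$-nilpotent [9, VI.6.3]. After factoring out $O_{p'}(H)$, we may assume that $H$ has a normal Sylow $p$-subgroup $T$. By the theorems of Schur–Zassenhaus and Maschke, $Q\le T\cap\Phi(H)=\Phi(T)$. Since $T/Q$ is cyclic, so is $T$. ∎

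**Proposition 1.** *If $(E_\pi)$ fails, there is a $p$-obstruction with $p\in\pi$.*

*Proof.* The initial reduction follows [4]. Let $G$ be a counterexample of least order. Applying (1) to $G/\mathcal Z(G)$ shows that $\mathcal Z(G)=1$. Thus $O_{\pi'}(G)=1$ and $\mathcal N_{\mathfrak F}(G)=\mathcal N(G)\ne1$.

Choose a minimal normal subgroup $N\le\mathcal N(G)$. Then $G/C_G(N)\notin\mathfrak F$. If $A$ were another minimal normal subgroup, minimality would give $NA/A\le\mathcal Z(G/A)$, and hence $N\le\mathcal Z(G)$. So $N$ is the unique minimal normal subgroup.

*Case 1: $N\not\le\Phi(G)$.* Let $M$ be a maximal subgroup with $G=MN$. Then $M^{\mathfrak F}\trianglelefteq G$, so $M^{\mathfrak F}=1$ and $G^{\mathfrak F}\le N$. Since $G^{\mathfrak F}$ does not centralize $N$, the group $N$ is non-abelian. Its order is divisible by some $p\in\pi$.

Let $K\le G$ be a minimal non-$\mathfrak F$-group. Then $1\ne K^{\mathfrak F}\trianglelefteq N$, so $K^{\mathfrak F}$ is a product of simple factors of $N$. Put $X=K/\Phi(K)$. Then $X^{\mathfrak F}\cong K^{\mathfrak F}$, and all proper subgroups of $X$ lie in $\mathfrak F$.

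Every nontrivial normal subgroup of $X$ has a proper supplement, and so contains $X^{\mathfrak F}$. Hence $O_p(X)=O_{p'}(X)=1$. Some irreducible $\mathbb F_pX$-module is nontrivial on $X^{\mathfrak F}$, and is therefore faithful. This gives a $p$-obstruction.

*Case 2: $N\le\Phi(G)$.* Now $\Phi(G)$ is a $p$-group for some $p\in\pi$. Put $Q=C_G(N)$ and $X=G/Q$. Since $O_p(X)=1$, we have $X\notin\mathfrak G_p\mathfrak F$.

For each maximal subgroup $M$ of $G$, (1) and minimality give $N\le\mathcal Z(M)$. Thus $MQ/Q\in\mathfrak G_p\mathfrak F$, so $MQ\ne G$. This proves (O1) and shows that $Q\le\Phi(G)$.

Let $K\le X$ have preimage $\hat K$ in $G$. Let $C$ be a complement to $Q$ in the preimage of $O_{p'}(K)$. By the Frattini argument, $H=N_{\hat K}(C)$ maps onto $K$.

If $K=X$, then $H=G$, so $C=1$. Hence $O_{p'}(X)=1$.

If $K<X$, then $H^{\mathfrak F}$ is a normal $p$-subgroup of $H$, so it commutes with $C$. Since $N$ normalizes $H^{\mathfrak F}$, we have $[N,K^{\mathfrak F}]=[N,H^{\mathfrak F}]\le H^{\mathfrak F}$. This proves (O2).

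Finally, let $K<X$ have cyclic Sylow $p$-subgroups, with $K\notin\mathfrak F$. By Lemma 1, some $H\le G$ with cyclic Sylow $p$-subgroups maps onto $K$. The nontrivial elementary abelian group $[N,K^{\mathfrak F}]$ lies in the cyclic $p$-group $H^{\mathfrak F}$, so it has order $p$. A generator of $K^{\mathfrak F}$ is therefore a transvection on $N$, and has order $p$. The group $H$ acts by the same character on the subgroup of order $p$ and the quotient of order $p$ of $H^{\mathfrak F}$. This proves (O3). ∎

## 3. Relation modules and power maps

Put $k=\mathbb F_p$. In this section $Y=F/R$ is a finite group, with $F$ free of finite rank. Set
$$Y^+=F/R^p[R,R],\qquad V=R/R^p[R,R].$$
Thus $V$ is a left $kY$-module and $Y^+/V=Y$. For a $k$-space $W$ and a field $E\supseteq k$, write $W_E=W\otimes_kE$.

**Lemma 2.** *Let $y\in Y^+$ have image $t\in Y$ of order $p$. Put $x=y^p\in V$ and $\sigma=1+t+\dots+t^{p-1}$.*

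- (a) *$x\notin\sigma V$. In particular, $x\ne0$.*
- (b) *If $g\in Y$ satisfies $gtg^{-1}=t^\lambda$ and $gx\in kx$, then $gx=\lambda x$.*
- (c) *The stabilizer of $x$ in $Y$ has cyclic Sylow $p$-subgroups.*

*Proof.* For $v\in V$ and $\lambda$ prime to $p$, we have $(vy^\lambda)^p=\sigma v+\lambda x$. In (b) this gives $gx\equiv\lambda x \pmod{\sigma V}$, so (b) follows from (a).

If (a) fails, we can change the lift $y$ so that $x=0$. In that case put $S=\langle t\rangle$.

If (c) fails, then $t$ lies in a noncyclic $p$-group fixing $x$. Hence $t$ lies in a subgroup $S\cong C_p\times C_p$ or $S\cong Q_8$ fixing $x$. Indeed, if $t$ lies in no $C_p\times C_p$, it generates the only subgroup of order $p$, and the $p$-group is generalized quaternion.

We exclude these three cases together. Let $f_1,\dots,f_s$ be a basis of $F$, and let $M$ be the free $kY$-module on $e_1,\dots,e_s$. The derivation given by $f_i\mapsto e_i$ induces a map $d:Y^+\to M$ with $d(ab)=d(a)+a\,d(b)$. Its restriction to $V$ is $kY$-linear, and $d(x)=\sigma d(y)$. Define a $kY$-linear map $\partial:M\to kY$ by $e_i\mapsto f_iR-1$. Its image lies in the augmentation ideal, and $\partial d(y)=t-1$.

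Let $\tau$ be the sum of a transversal of $\langle t\rangle$ in $S$. Since $M$ is free over $kS$ and $S$ fixes $d(x)$, we have $d(x)=\sigma\tau m$ for some $m\in M$. In the first case take $m=0$. It follows that $d(y)=\tau m+(t-1)m'$ for some $m'\in M$.

Apply $\partial$, and then the left $kS$-linear map $kY\to kS$ that sends every member of a right transversal containing $1$ to $1$. This last map preserves augmentation. We obtain
$$t-1=\tau a+(t-1)b,\qquad a,b\in I,$$
where $I$ is the augmentation ideal of $kS$.

- If $S=\langle t\rangle$, then $a=0$, so $t-1\in I^2$. This is false.
- If $S=\langle t\rangle\times\langle c\rangle$, take $\tau=\sum_i c^i$. Setting $c=1$ gives the same contradiction.
- If $S=Q_8=\langle i,j\rangle$, take $\tau=(1+i)(1+j)\in I^2$. Since $t-1=(i-1)^2\in I^2$, we get $t-1\in I^3$. But the third mod-$2$ dimension subgroup of $Q_8$ is trivial, by Jennings' formula. ∎

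A *covariant of degree $n$* from $V$ to a $kY$-module $N$ is an element of $(\mathrm{Sym}^n(V^*)\otimes N)^Y$. It defines a $Y$-equivariant homogeneous polynomial map $V_E\to N_E$ for every field $E\supseteq k$.

**Lemma 3 (realization).** *Let $N$ be an irreducible $kY$-module, and let $f$ be a nonzero covariant from $V$ to $N$ of degree $n=p^e>1$. There is a finite group $G=F/U$, with $U\le R^p[R,R]$ and $R/U$ a $p$-group, having the following properties.*

- *$N$ is a normal subgroup of $G$, on which $G$ acts through $Y$.*
- *Suppose $A\le R/U$ has image $W$ in $V$. If $w\in W_E$ for some field $E\supseteq k$, and $f(w)\in N$, then $f(w)\in A$.*

*Proof.* Let $J$ be the augmentation ideal of $kR$, and put $D_i=R\cap(1+J^i)$. Since $R$ is free, $\bigoplus_i J^i/J^{i+1}$ is the tensor algebra of $V$. We have $D_2=R^p[R,R]$, and $r\mapsto r-1$ embeds $D_i/D_{i+1}$ equivariantly in $V^{\otimes i}$.

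For $B\le R$, let $L_i(B)\le V^{\otimes i}$ be the image of $B\cap D_i$. Group commutators and $p$-th powers induce Lie brackets and $p$-th powers in the tensor algebra. So $\bigoplus_iL_i(B)$ is closed under brackets and under $p$-th powers of homogeneous elements. By Jacobson's formula for $(a+b)^p$, this remains true after extending scalars. Therefore
$$w^{\otimes n}\in L_n(B)_E\quad\text{for all }w\in L_1(B)_E.\tag{2}$$

Let $\Gamma\le V^{\otimes n}$ be the space of symmetric tensors. Over an infinite field it is spanned by the tensors $v^{\otimes n}$. So (2) gives $\Gamma\le L_n(R)=D_n/D_{n+1}$.

Since $\Gamma^*=\mathrm{Sym}^n(V^*)$, the covariant $f$ corresponds to a nonzero $kY$-homomorphism $\varphi:\Gamma\to N$. It satisfies $\varphi(v^{\otimes n})=f(v)$ over every $E$. Define $U$ by $U/D_{n+1}=\ker\varphi$, and identify $\Gamma/\ker\varphi$ with $N$.

Let $B$ be the preimage of $A$ in $R$. Then $A\cap N=\varphi(L_n(B)\cap\Gamma)$. By (2), $f(w)\in(A\cap N)_E$. If also $f(w)\in N$, then $f(w)\in A\cap N$. ∎

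**Lemma 4 (interpolation).** *Let $N$ be a $kY$-module and $E$ a finite extension of $k$. Let $\Delta=Y\times\mathrm{Gal}(E/k)$ act on $V_E$ and $N_E$. Let $v_1,\dots,v_m\in V_E$ span lines in distinct $\Delta$-orbits, and let $c_1,\dots,c_m\in N$. Assume that, for all $\delta\in\Delta$ and $\lambda\in E$,*
$$\delta v_i=\lambda v_i\quad\Longrightarrow\quad\lambda\in k\ \text{ and }\ \delta c_i=\lambda c_i.$$
*Then for every sufficiently large power $n$ of $p$ there is a covariant $f$ of degree $n$ with $f(v_i)=c_i$ for all $i$.*

*Proof.* By additivity we may fix $i$ and assume that $c_j=0$ for $j\ne i$. The stabilizer $B$ of $Ev_i$ in $\Delta$ acts on both $v_i$ and $c_i$ by one character $\chi:B\to k^\times$. A Sylow $p$-subgroup $S$ of $B$ therefore fixes both vectors.

Since $V_E$ is finite, some product $h_0$ of linear forms equals $1$ at $v_i$ and vanishes on $V_E\setminus Ev_i$. By adding factors we can make its degree a power of $p$. A suitable $p$-power $h$ of $\prod_{s\in S}sh_0$ has degree $n$. It is $S$-invariant, equals $1$ at $v_i$, and vanishes on $V_E\setminus Ev_i$. Put
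$$f=|B:S|^{-1}\sum_{\delta\in\Delta/S}\delta h\otimes\delta c_i.$$
This is $\Delta$-invariant, so it is defined over $k$ and is a covariant. It vanishes at $v_j$ for $j\ne i$. Since $\chi^n=\chi$,
$$f(v_i)=|B:S|^{-1}\sum_{\delta\in B/S}\chi(\delta)^{-n}\chi(\delta)c_i=c_i.\qquad∎$$

## 4. An obstruction yields a counterexample

Since $\mathcal N_{\mathfrak F}(G)\le\mathcal N(G)$, the following proposition completes the proof of Theorem A.

**Proposition 2.** *If $\mathfrak F$ has a $p$-obstruction, then some group $G$ has a minimal normal subgroup, of order divisible by $p$, that lies in $\mathcal N_{\mathfrak F}(G)$ and is not centralized by $G^{\mathfrak F}$.*

*Proof.* Let $(X,N)$ be an obstruction. Let $\mathcal K$ be the set of proper subgroups of $X$ that are not in $\mathfrak F$.

If $\mathcal K$ is empty, then $\mathcal N_{\mathfrak F}(X)=X$. A minimal normal subgroup of $X$ inside $X^{\mathfrak F}$ is non-abelian of order divisible by $p$, so $G=X$ works. Assume now that $\mathcal K\neq\emptyset$.

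Write $X=F/R_0$ and apply the construction of Section 3 twice. This gives
$$Y^+\longrightarrow Y=X^+=F/R\longrightarrow X,$$
with elementary abelian kernels $V$ and $V_0$ respectively. Bars denote images in $X$. We regard $N$ as a $kY$-module.

Consider a subgroup $L\le Y^+$ with $K=\bar L\in\mathcal K$. Let $L_1$ be its image in $Y$, and put
$$P=L_1^{\mathfrak F},\qquad W=L^{\mathfrak F}\cap V.$$
By (O1), $L^{\mathfrak F}$ and $P$ are nontrivial $p$-groups. Every $t\in P$ of order $p$ has a lift in $L^{\mathfrak F}$. By Lemma 2(a), the $p$-th power $x_t$ of this lift is a nonzero vector of $W$.

Call $L$ *thin* if $L$ has cyclic Sylow $p$-subgroups. Call it *thick* if $K$ has noncyclic Sylow $p$-subgroups. By Lemma 1, every subgroup of $Y^+$ mapping onto $K$ contains a thin or thick subgroup mapping onto $K$.

**Step 1.** *Let $L$ be thin. Then $W$ is a line. If $B$ is its stabilizer in $Y$, then $[N,K^{\mathfrak F}]=[N,\bar B^{\mathfrak F}]$, and this module is $B$-isomorphic to $W$.*

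The groups $L^{\mathfrak F}$ and $P$ are cyclic. So $W=kx_t$, where $\langle t\rangle$ is the subgroup of order $p$ in $P$. Lemma 2(a), applied to $X$, shows that $t\in V_0$.

We have $L_1\le B$. The $p$-elements of $B$ fix $x_t$, so $B$ has cyclic Sylow $p$-subgroups by Lemma 2(c). Hence $B\cap V_0=\langle t\rangle$, which is normal in $B$. By Lemma 1, $B$ is $p$-soluble, and so $\bar B\ne X$.

By (O1) and (O3), $\bar B^{\mathfrak F}$ is cyclic and elementary abelian. It contains $K^{\mathfrak F}\neq1$, so it equals $K^{\mathfrak F}$ and has order $p$.

Thus $B^{\mathfrak F}$ is a cyclic $p$-group with subgroup $\langle t\rangle$ and quotient $\bar B^{\mathfrak F}$. The group $B$ acts on these two groups by the same character. It acts by this character on $W$ by Lemma 2(b), and on $[N,\bar B^{\mathfrak F}]$ by (O3). This proves Step 1.

In particular, the line $\ell(W)=[N,K^{\mathfrak F}]$ depends only on $W$, and $\ell(gW)=g\ell(W)$ for $g\in Y$.

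**Step 2.** *Let $L$ be thick, and let $C$ be the group of elements of $Y$ that act as scalars on $W$. Then $\dim W\ge2$, and $C$ fixes both $W$ and $[N,K^{\mathfrak F}]$ pointwise.*

First we show that $P$ has more than one subgroup of order $p$. Suppose not, and lift an element of order $p$ in $K^{\mathfrak F}$ to $u\in P$. By Lemma 2(a) for $X$, the element $u^p\in V_0$ generates the unique subgroup of order $p$ in $P$. That subgroup is normal in $L_1$, so a Sylow $p$-subgroup of $K$ fixes $u^p$. This contradicts Lemma 2(c) for $X$.

The group $L_1$ normalizes $C$. Suppose that $p$ divides $|C|$. Then a Sylow $p$-subgroup of $CP$ containing $P$ has a central element $c\in C$ of order $p$. Choose $t\in P$ of order $p$ with $\langle t\rangle\ne\langle c\rangle$. Then $\langle t,c\rangle\cong C_p\times C_p$ fixes $x_t$, contrary to Lemma 2(c).

So $C$ is a $p'$-group. In particular $P\not\le C$, and therefore $\dim W\ge2$.

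The subgroup $M=\bar CK$ is proper in $X$. Otherwise $\bar C\le O_{p'}(X)=1$ and $K=X$. By (O1), $(CL_1)^{\mathfrak F}$ is a $p$-group. It contains $P$ and commutes with the normal $p'$-subgroup $C$ of $CL_1$. By Lemma 2(b), $C$ fixes each $x_t$, so it acts trivially on $W$.

Finally, $\bar C\le O_{p'}(M)$ and $K^{\mathfrak F}\le M^{\mathfrak F}$. By (O2), $C$ fixes $[N,K^{\mathfrak F}]$ pointwise.

**Step 3. Choice of a covariant.** Let $E$ be the field of order $q=p^r$, where $r>|Y|$ is a large prime. Put $\Delta=Y\times\mathrm{Gal}(E/k)$.

Let $L$ be thick, and put $d=\dim W\ge2$. Call a line of $W_E$ *generic* if its stabilizer in $\Delta$ is exactly $C$. There are at least $q^{d-1}$ lines in $W_E$. The non-generic ones are of two kinds.

- A line fixed by some $(g,\gamma)$ with $\gamma\ne1$ is fixed by $\gamma^{|Y|}$, which generates the Galois group. It is therefore spanned by a vector of $W$.
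- A line fixed by some $g\in Y\setminus C$ lies in the intersection of $W_E$ with an eigenspace of $g$. This intersection is a proper subspace of $W_E$.

So only $O(q^{d-2})$ lines are non-generic, with a constant independent of $r$. Each $\Delta$-orbit has at most $r|Y|$ lines. Hence the number of orbits containing a generic line of $W_E$ tends to infinity with $r$.

For large $r$ we can therefore choose, for each thick $L$ and each $c\in[N,\bar L^{\mathfrak F}]$, a vector $v_{L,c}\in W_E$ spanning a generic line, with all these lines in distinct $\Delta$-orbits. Prescribe the value $c$ at $v_{L,c}$.

Also choose one line $W=kx$ from each $Y$-orbit of lines arising from thin subgroups. Prescribe a generator of $\ell(W)$ as the value at $x$. The lines $Ex$ are Galois-invariant, so their $\Delta$-orbits are distinct from each other and from those already chosen.

Steps 1 and 2 verify the hypothesis of Lemma 4. We obtain a covariant $f$ of degree $p^e>1$ with all the prescribed values. For every thin or thick $L$, the module $[N,\bar L^{\mathfrak F}]$ is then spanned by values of $f$ on $W_E$ that lie in $N$. Since $\mathcal K\ne\emptyset$ and $N$ is faithful for $X$, we have $f\ne0$.

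**Step 4. The group.** Let $G$ be given by Lemma 3. It maps onto $Y^+$, and the kernel of $G\to X$ is a $p$-group. The subgroup $N$ is minimal normal in $G$, and $G/C_G(N)\cong X\notin\mathfrak F$.

Let $H\le G$ and $K=\bar H$. To prove that $N$ normalizes $H^{\mathfrak F}$, we must show that $[N,K^{\mathfrak F}]\le H^{\mathfrak F}$. This is clear if $K\in\mathfrak F$.

Suppose $K\in\mathcal K$. Passing to a subgroup of $H$ that still maps onto $K$ can only decrease $H^{\mathfrak F}$. So we may assume that the image $L$ of $H$ in $Y^+$ is thin or thick. The group $H^{\mathfrak F}\cap(R/U)$ maps onto $L^{\mathfrak F}\cap V=W$. Step 3 and Lemma 3 now give $[N,K^{\mathfrak F}]\le H^{\mathfrak F}$.

Suppose $K=X$. Then some subgroup of $H$ maps onto a member of $\mathcal K$, so $H^{\mathfrak F}\cap N\ne1$. This intersection is $X$-invariant, and hence $N\le H^{\mathfrak F}$.

Thus $N\le\mathcal N_{\mathfrak F}(G)$. ∎

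## 5. Proof of Theorem B

By Theorem A we may assume that $\mathfrak F$ is hereditary. We must show that an obstruction exists exactly when $\mathfrak F$ contains a row. We use the known subgroups of $\mathrm{PSL}_2(q)$ [9, II.8], $\mathrm{Sz}(q)$ [20] and $\mathrm{SL}_3(3)$ [5].

### An obstruction gives a row

Let $(X,N)$ be a $p$-obstruction. By (O1), all proper subgroups of $X$ are soluble. Since $O_p(X)=O_{p'}(X)=1$, the group $X$ is a minimal simple group. By Thompson's classification [21], these are exactly the groups in the last column of the table.

By (O1), every proper subgroup $K$ with $O_p(K)=1$ lies in $\mathfrak F$. We also have:

($\dagger$) *Every proper subgroup with cyclic Sylow $p$-subgroups lies in $\mathfrak F$, unless $(X,p)$ is $(\mathrm{SL}_3(2),2)$ or $(\mathrm{SL}_3(3),3)$.*

Indeed, if such a subgroup is not in $\mathfrak F$, then (O3) provides a transvection. So $X$ is an irreducible group over $\mathbb F_p$ generated by transvections. By McLaughlin [12], it is $\mathrm{SL}_n(p)$ or $\mathrm{Sp}_n(p)$, or else $p=2$ and it is a full orthogonal or symmetric group. The only minimal simple groups among these are $\mathrm{SL}_3(2)$ and $\mathrm{SL}_3(3)$.

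*Rows 1 and 2.* All Sylow subgroups of the listed groups are cyclic, so ($\dagger$) applies.

*Rows 3a and 3b.* Here $(q-1)/2$ and $(q+1)/4$ are odd, and $D(\frac{q+1}2)\cong C_2\times D(\frac{q+1}4)$. So both dihedral groups lie in $\mathfrak F$ by ($\dagger$). If $p$ is odd, then $A_4\in\mathfrak F$. If $p=2$, then $B_q\in\mathfrak F$.

*Row 4.* By ($\dagger$), the groups $B_q$, $D(a)$ and $C_b$ lie in $\mathfrak F$. Suppose that $b$ is not a power of $2$ and that $K=D(b)\notin\mathfrak F$. Then $p=2$, and $K^{\mathfrak F}$ contains the central involution $t$ of $K$.

Put $C=O_{2'}(K)\ne1$. We have $N=[N,C]\oplus C_N(C)$, and by (O2) $t$ acts trivially on the first summand. Since $t$ is unipotent and nontrivial,
$$\dim[N,C]+\dim[N,t]<\dim N.\tag{3}$$

There is an involution $t'$ with $X=\langle C,t'\rangle$. If $3$ divides $|C|$, this holds because $X$ is a quotient of $\mathrm{PSL}_2(\mathbb Z)=C_2*C_3$ and its subgroups of order $3$ are conjugate. Otherwise, the maximal subgroups containing $C$ are $K$ and at most two Borel subgroups. Together they contain at most $b+1+2q$ involutions. This is less than $q(q-1)/2$, and $X$ has at least that many.

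Irreducibility gives $N=[N,C]+[N,t']$. Since $t'$ is conjugate to $t$, this contradicts (3).

*Row 5.* For odd $p$, use ($\dagger$). For $p=2$, both groups have trivial $O_2$.

*Row 6.* The group $C_{13}\rtimes C_3$ has trivial $O_3$, and ($\dagger$) applies to it when $p\ne3$. For odd $p$ we have $O_p(\mathrm{GL}_2(3))=1$. For $p=2$, the parabolic subgroup $C_3^2\rtimes\mathrm{GL}_2(3)$ has trivial $O_2$, and so lies in $\mathfrak F$.

### A row gives an obstruction

Suppose $\mathfrak F$ contains a row, and let $X$ be the corresponding simple group. Outside row 5 we find a prime $p$ dividing $|X|$ such that:

($*$) *Every proper subgroup $K\notin\mathfrak F$ satisfies (O1), has $O_{p'}(K)=1$, and has noncyclic Sylow $p$-subgroups.*

Any nontrivial irreducible $\mathbb F_pX$-module then gives an obstruction.

*Rows 1, 2 and 3a.* Let $p$ be the defining characteristic. All maximal subgroups other than the Borel subgroups lie in $\mathfrak F$. A Borel subgroup is a Frobenius group whose kernel is a $p$-group. Its complement is cyclic of odd order and lies in $\mathfrak F$. So a proper subgroup $K\notin\mathfrak F$ satisfies (O1) and has $O_{p'}(K)=1$.

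Suppose its Sylow $p$-subgroup is cyclic. Since $p\le3$ and the complement has odd order, $K$ is then a cyclic $p$-group. It has order $p$, or order at most $4$ in row 2. These groups lie in $\mathfrak F$, a contradiction.

*Row 3b.* Take $p=2$. A proper subgroup outside $\mathfrak F$ can only be $A_4$, so ($*$) holds.

*Row 4.* Take $p=2$. We have $S_3\in\mathfrak F$, because $3$ divides $a$ or $b$. Every cyclic $2$-subgroup of $X$ embeds in $C_b\in\mathfrak F$. So a proper subgroup outside $\mathfrak F$ is a noncyclic $2$-group, $A_4$ or $S_4$. Thus ($*$) holds.

*Row 6.* Take $p=3$. The maximal subgroups $C_{13}\rtimes C_3$ and $S_4\cong\mathrm{PGL}_2(3)$ lie in $\mathfrak F$. So a proper subgroup $K\notin\mathfrak F$ lies in a parabolic subgroup $A\rtimes\mathrm{GL}_2(3)$, where $A\cong C_3^2$, and $K^{\mathfrak F}\le A$. If $K^{\mathfrak F}=A$, the requirements of ($*$) are clear.

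Otherwise $K$ normalizes a line of $A$, so it lies in a Borel subgroup $3^{1+2}\rtimes C_2^2$. The Sylow $3$-subgroup here has exponent $3$. If $K$ has a cyclic Sylow $3$-subgroup, it embeds in $S_3\times C_2\le\mathrm{GL}_2(3)$. If $O_{3'}(K)\ne1$, then $K$ centralizes an involution, so again it embeds in $\mathrm{GL}_2(3)$. Both cases contradict $K\notin\mathfrak F$.

*Row 5.* Take $p=2$ and let $N$ be the natural module. A proper subgroup outside $\mathfrak F$ is $C_4$, $D(4)$, $A_4$ or $S_4$. Conditions (O1) and (O2) are clear. Condition (O3) concerns only $C_4$. Its residual is then generated by an involution, and every involution of $\mathrm{SL}_3(2)$ is a transvection. ∎

## 6. Proof of Theorem C

### Preliminaries

Let $\mathfrak F$ be solubly saturated. We use two standard facts [8, Chapter 1, 1.6, 1.15, 2.6].

- **(F1)** $G\in\mathfrak F$ if and only if $G=Z_{\mathfrak F}(G)$.
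- **(F2)** There are formations $\mathfrak F(p)=\mathfrak G_p\mathfrak F(p)\subseteq\mathfrak F$, possibly empty, such that an abelian $p$-chief factor $A$ of $G$ is $\mathfrak F$-central if and only if $G/C_G(A)\in\mathfrak F(p)$.

The monolithic primitive group *associated* with a chief factor $A$ is $A\rtimes G/C_G(A)$ if $A$ is abelian, and $G/C_G(A)$ otherwise. The factor $A$ is $\mathfrak F$-central exactly when this group lies in $\mathfrak F$.

We need two further facts.

**(F3)** *Let $P$ be monolithic primitive with socle $S$, and let $S\le Q\le P$. Then $Q\in\mathfrak F$ if and only if $S\le Z_{\mathfrak F}(Q)$.*

Indeed, intersect the centralizers in $Q$ of the $Q$-chief factors below $S$. The intersection is trivial if $S$ is non-abelian, and is a $p$-group if $S$ is a $p$-group. Now use (F1) and (F2).

A *Frattini extension* of $Q$ is a group $Y$ with an epimorphism onto $Q$ whose kernel lies in $\Phi(Y)$.

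**(F4)** *$Q\in\mathfrak F_l$ if and only if every Frattini extension of $Q$ lies in $\mathfrak F$.*

One direction is clear. For the other, let $p$ divide $|Q|$. By Griess and Schmid [7], $Q$ has a Frattini extension by an $\mathbb F_pQ$-module such that the centralizers of its composition factors intersect in $O_{p',p}(Q)$. If this extension lies in $\mathfrak F$, then $Q/O_{p',p}(Q)\in\mathfrak F(p)$. So $Q$ lies in the local formation defined by $p\mapsto\mathfrak F(p)$. That formation is saturated, and it lies in $\mathfrak F$ by (F1) and (F2). This proves (F4), and also shows that this local formation is $\mathfrak F_l$.

### Sufficiency

Assume (B1) and (B2). Applying (B1) to the primitive groups associated with the $G$-chief factors below $N$ gives:
$$N\trianglelefteq G,\quad N\le Z_{\mathfrak F}(G),\quad N\le H\le G\quad\Longrightarrow\quad N\le Z_{\mathfrak F}(H).\tag{4}$$

Put $Z=Z_{\mathfrak F}(G)$. By (4) and (F1), the preimage of every $\mathfrak F$-subgroup of $G/Z$ lies in $\mathfrak F$. So the $\mathfrak F$-maximal subgroups of $G$ are the preimages of those of $G/Z$. We may therefore assume that $Z=1$.

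Suppose that $\mathrm{Int}_{\mathfrak F}(G)$ contains a minimal normal subgroup $N$ of $G$. Every $\mathfrak F$-subgroup $U$ lies in an $\mathfrak F$-maximal subgroup, which contains $N$. By (4), $N\le Z_{\mathfrak F}(UN)$.

Choose $H\le G$ minimal subject to $N\not\le Z_{\mathfrak F}(HN)$. Then $H\notin\mathfrak F$. Let $A$ be a chief factor of $HN$ below $N$ that is not $\mathfrak F$-central. Let $P\notin\mathfrak F$ be its associated primitive group, with socle $S$. Since $N$ induces inner automorphisms on $A$, there is a natural epimorphism $\alpha:H\to P/S$.

For $M<H$, let $P_M$ be the preimage of $\alpha(M)$ in $P$. It acts on $S$ as $MN$ acts on $A$. Minimality of $H$ gives $S\le Z_{\mathfrak F}(P_M)$, so $P_M\in\mathfrak F$ by (F3).

In particular, no proper subgroup of $H$ maps onto $P/S$. So $H$ is a Frattini extension of $P/S$. Moreover, every proper subgroup of $P$ containing $S$ has the form $P_M$, and so lies in $\mathfrak F$. By (B2) and (F4), $H\in\mathfrak F$. This is a contradiction.

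### Necessity of (B2)

Assume the Baer property, and suppose that $P$ violates (B2). By (F4), some Frattini extension $Y$ of $P/S$ is not in $\mathfrak F$. Let $G\le P\times Y$ be the fibre product over $P/S$. Then $S=S\times1$ is a minimal normal subgroup of $G$ with associated group $P$. So $S\not\le Z_{\mathfrak F}(G)$.

An $\mathfrak F$-subgroup $U$ of $G$ has proper image in $Y$, and hence in $P/S$. Thus $US$ is a subdirect product of a quotient of $U$ and a proper subgroup of $P$ containing $S$. So $US\in\mathfrak F$. This gives $S\le\mathrm{Int}_{\mathfrak F}(G)$, a contradiction.

This part of the proof did not use normal heredity.

### Necessity of (B1)

We may assume that $\mathfrak F$ contains a simple group $T$ and is not the class of all groups.

First, $\mathfrak N\subseteq\mathfrak F$. Suppose that $C_q\notin\mathfrak F$ for some prime $q$. If $T$ is non-abelian, put $P=T\wr C_q$. If $T=C_p$, put $P=V\rtimes C_q$, where $V$ is a faithful irreducible $\mathbb F_pC_q$-module. In either case $P$ violates (B2). So $\mathfrak F$ contains every $C_q$, and (F1) gives $\mathfrak N\subseteq\mathfrak F$.

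Let $A$ be a group of least order outside $\mathfrak F$. It is not cyclic, so it is the union of its maximal subgroups. Hence it has two non-conjugate maximal subgroups $A_1$ and $A_2$. Both lie in $\mathfrak F$.

**Claim.** *If $N\trianglelefteq G$, $N\le Z_{\mathfrak F}(G)$, and $U\le G$ lies in $\mathfrak F$, then $UN\in\mathfrak F$.*

Let $\Omega=G/UN$, with base point $\omega$, and form $\hat G=A^\Omega\rtimes G$. The group $N$ acts trivially on $\Omega$. So it is normal in $\hat G$ and lies in $Z_{\mathfrak F}(\hat G)$.

Place $A_1$ in coordinate $\omega$, and place $A_2$ diagonally in the remaining coordinates, if there are any. Together with $U$ they generate a direct product of $\mathfrak F$-groups. Let $M$ be an $\mathfrak F$-maximal subgroup of $\hat G$ containing this product. By the Baer property, $N\le M$. So the image of $M$ in $G$ contains $UN$.

Suppose the image is larger. Then some element of $M$ moves $\omega$ to a point $\omega'\ne\omega$. The projection of $M\cap A^\Omega$ to coordinate $\omega'$ contains $A_2$ and a conjugate of $A_1$, so it equals $A$. But $M\cap A^\Omega\in\mathfrak F$ by normal heredity, a contradiction. Thus $UN$ is a quotient of $M$, and the claim follows.

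Now let $S\le Q\le P\in\mathfrak F$ be as in (B1). By the claim, $US\in\mathfrak F$ for every $\mathfrak F$-subgroup $U$ of $Q$. Hence $S\le\mathrm{Int}_{\mathfrak F}(Q)=Z_{\mathfrak F}(Q)$, and $Q\in\mathfrak F$ by (F3). ∎

## 7. Proof of Corollary D

**Part 1.** Let $K\le X\in\mathfrak F(p)$. For each irreducible $\mathbb F_pX$-module $V$, the group $V\rtimes X/C_X(V)$ lies in $\mathfrak F$. By (B1), $K$ induces an $\mathfrak F(p)$-group on each $K$-composition factor of $V$. The centralizers in $K$ of all these factors intersect in a $p$-group, so $K\in\mathfrak F(p)$.

Thus $\mathfrak F=\mathfrak F_l$ is locally defined by hereditary formations. It is therefore hereditary [6, IV.3.14].

**Part 2.** Let $\mathfrak H$ be the class of groups $G$ with the following property. For every prime $p\ne7$ and every $p$-subgroup $Q$, the group $N_G(Q)/C_G(Q)$ is a $3$-group if $p=2$, and a $2$-group if $p$ is odd.

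This class is closed under subgroups and direct products. It is closed under quotients by the Frattini argument. So it is a hereditary formation. The following facts are immediate from the definition.

- $\mathfrak G_7\mathfrak H=\mathfrak H$, and $\mathfrak H$ contains $A_5$ and all abelian groups.
- Groups in $\mathfrak H$ have abelian Sylow $p$-subgroups for $p\ne7$.
- Every group outside $\mathfrak H$ has a subgroup $Q\langle x\rangle\in\mathfrak{NA}$ that is outside $\mathfrak H$.

Let $\mathfrak F$ consist of the groups $G$ such that, for every chief factor $A$, the group $G/C_G(A)$ is abelian if $A$ is a $p$-group with $p\ne7$, and lies in $\mathfrak H$ otherwise. This is a Baer-local formation, so it is solubly saturated [6, IV.4.17]. Its soluble members form a local formation containing $\mathfrak{NA}$, so they all lie in $\mathfrak F_l$.

We have $\mathfrak H\subseteq\mathfrak F$. Indeed, on a $p$-chief factor with $p\neq7$, an $\mathfrak H$-group induces a $2$-group or a $3$-group, and this group is abelian.

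The formation $\mathfrak F$ is hereditary. To see this, intersect a subgroup $K$ of $G\in\mathfrak F$ with a chief series of $G$. The $K$-chief factors arising from abelian factors clearly satisfy the defining condition. Those arising from a non-abelian factor $A$ are $K$-isomorphic to chief factors of $KC_G(A)/C_G(A)\in\mathfrak H\subseteq\mathfrak F$. In particular, (B1) holds.

Let $P$ and $S$ satisfy the hypothesis of (B2). We show that $P/S\in\mathfrak{NA}$.

Suppose first that $S$ is a $p$-group with $p\ne7$. All proper subgroups of $P/S$ lie in $\mathfrak G_p\mathfrak A$, so they are $q$-nilpotent for every prime $q\ne p$. Also $O_p(P/S)=1$. By Itô's theorem [9, IV.5.4], $P/S$ is nilpotent or minimal non-nilpotent. So it lies in $\mathfrak{NA}$.

In the remaining cases, every proper subgroup containing $S$ lies in $\mathfrak H$, by the argument for (F3). Since $P\notin\mathfrak H$, it has a subgroup $T\in\mathfrak{NA}\setminus\mathfrak H$. Then $P=ST$, and again $P/S\in\mathfrak{NA}$.

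By Theorem C, $\mathfrak F$ has the Baer property.

Finally, $A_5\notin\mathfrak F(2)$, so $A_5\notin\mathfrak F_l$. Let $V$ be a faithful irreducible $\mathbb F_7A_5$-module, and put $P=V\rtimes A_5\in\mathfrak H$. Its proper subgroups containing $V$ are soluble $\mathfrak F$-groups, so they lie in $\mathfrak F_l$. But $P/V\notin\mathfrak F_l$. Thus $\mathfrak F_l$ violates (B2), and does not have the Baer property. ∎
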